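\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{The Hard Gluon Cascade of Squirkonium in Folded Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the radiation of hidden gluons by the highly excited bound states of scalar quirks (``squirkonium'') produced in folded supersymmetry. This radiation has so far been neglected or only estimated, and the W+photon signal rests on a random walk argument that the state slows down before it annihilates. We find the probability of emitting a hard gluon each time the squirks pass one another, in closed form for every partial wave and to all orders in the Coulomb interaction. It is enhanced by the cube of a logarithm, and is about a hundred times the probability of emitting a photon. Because this emission accompanies every opportunity to annihilate, it bounds early annihilation however the angular momentum evolves, provided the radiated energy is not returned to the pair. For a representative nonrelativistic pair, early annihilation into fermions is below 2\% at leading order. The only channel that can compete with de-excitation is W+hidden gluon from the color octet S wave, for which we also give an explicit bound.
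\end{abstract}

\maketitle

\section{Introduction}

The hierarchy problem suggests that the top quark has partners near the weak scale, but it does not require them to be colored. In folded supersymmetry~\cite{folded} the scalar partners of the quarks keep their electroweak charges and are triplets of a hidden group, QCD$'$, which confines at a scale $\Lambda'$ of a few GeV. This sector has no light matter, so the string joining a pair of these ``squirks'' cannot break~\cite{okun,KL}. A pair made at the LHC oscillates, radiates and finally annihilates.

Burdman, Chacko, Goh, Harnik and Krenke~\cite{BCGHK} showed that a charged pair annihilates mainly into Standard Model (SM) fermions when it is fast, and into W+photon when it is slow. Following Kang and Luty~\cite{KL}, they argued that radiation makes the angular momentum perform a random walk, which postpones annihilation until the pair is slow. The resulting resonance has been the basis of later searches and limits~\cite{HKM,CHM,FLTV1}.

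The weak point of this picture is the radiation of the hidden gauge field. The oscillation frequency is far below the glueball mass, which suggests that such radiation is suppressed. Kang and Luty noted that a hard gluon can be emitted at close approach, and gave a scaling estimate. On that basis Harnik and Wizansky~\cite{HW} took the probability to be about $10^{-3}$ per period, and considered cases in which photons carry 10\% or 100\% of the energy. The most recent studies~\cite{FLTV1,FLTV2} keep only photons and assume that early annihilation is negligible. Ref.~\cite{FLTV1} points out that no reliable estimate of glueball radiation is available.

In this paper we calculate the hard part of that radiation. We then use it to replace the random walk argument by an inequality, which requires no knowledge of the angular momentum distribution.

Our tools come from several sources. We use the dipole interaction of potential nonrelativistic QCD~\cite{pNRQCD}. It has been applied to radiative capture with unequal initial and final Coulomb potentials~\cite{capture}, and its abelian version to transitions within the continuum~\cite{BBQV}. Our radial calculation adapts the classic treatment of Coulomb bremsstrahlung~\cite{brems} to unequal potentials. Radiation caused by color exchange, without deflection, is familiar from Gunion and Bertsch~\cite{GB}, and logarithms generated by Coulomb phases are familiar from jet physics~\cite{FKS}.

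\section{Production and Energy Loss}

We consider a degenerate doublet $(\tilde u,\tilde d)$ of mass $m$, for which beta decay is negligible~\cite{BCGHK}. An s-channel $W^+$ creates $\tilde u\tilde d^*$ as a color singlet in a P wave. We call each later passage of the squirks past one another a crossing. At a crossing the relative velocity is $v$, the momentum is $k=\mu v$ with $\mu=m/2$, and the kinetic energy is $K=k^2/2\mu$. The QCD$'$ coupling is $\alpha$. Except where stated, we work at leading order in $v$.

It is useful to have the photon rate for comparison. A string of tension $\sigma$ makes the relative acceleration a square wave, which changes sign at intervals $T=2k/\sigma$. Its $j$th harmonic, for odd $j$, has frequency $\pi j/T$ and amplitude $4\sigma/\pi j\mu$. The dipole charge of the pair is $q=(\frac23-\frac13)/2=\frac16$. Summing Larmor's power $\frac23\alpha_{\rm em}q^2\ddot{\bf r}^2$ over harmonics gives the photon number and energy per crossing,
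\begin{align}
P_\gamma&=\frac{56\zeta(3)}{3\pi^3}\alpha_{\rm em}q^2v^2\simeq1.5\times10^{-4}\,v^2,\nonumber\\
E_\gamma&=\frac83\,\alpha_{\rm em}q^2\,\frac{\sigma v}{m}.
\label{photon}
\end{align}

We call a gluon hard if its energy $\omega$ exceeds a cutoff $\omega_c$, with $\Lambda'\ll\omega_c<K$. Such a gluon is emitted while the separation is $r\lesssim v/\omega\ll1/\Lambda'$. Both the multipole expansion and perturbation theory therefore apply. As in the decay of quarkonium to gluons, confinement gives corrections to the inclusive rate that are suppressed by powers of $\Lambda'/\omega$.

At these distances the potential is $\kappa/r$, with $\kappa=-4\alpha/3$ for a singlet and $\kappa=\alpha/6$ for an octet. An octet can occur inside a hybrid, where the gluon field neutralizes its color. The dipole rate is $\frac43\alpha C\omega^3|\langle f|{\bf r}|i\rangle|^2$, with~\cite{pNRQCD}
\begin{equation}
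C_{1\to8}=\tfrac43,\qquad C_{8\to1}=\tfrac16,\qquad C_{8\to8}=\tfrac5{12}.
\end{equation}

We mark final quantities with primes, and define
\begin{gather}
\Delta=\kappa'-\kappa,\quad \eta=\frac{\mu\kappa}{k},\quad \eta'=\frac{\mu\kappa'}{k'},\nonumber\\
x=\frac{k'}{k},\quad L=\ln\frac{1+x}{1-x},\quad \omega=K(1-x^2).
\end{gather}
The partial wave changes from $\ell$ to $\ell'=\ell\pm1$. We set $n=\max(\ell,\ell')$ and $s=\pm n$. The radial functions are the regular Coulomb functions $u_i=F_\ell(\eta,kr)$ and $u_f=F_{\ell'}(\eta',k'r)$.

For an incoming wave packet, the emission probability is $2\pi$ times the golden rule rate between energy-normalized states. Thus
\begin{equation}
\frac{dP}{d\omega}=\frac{8\pi}{3}\alpha C\omega^3\,\frac{4\mu^2}{\pi^2kk'}\sum_{\ell'}\frac{n}{2\ell+1}R^2,
\label{golden}
\end{equation}
where $R=\int_0^\infty u_f\,r\,u_i\,dr$. All radial integrals contain a factor $e^{-\epsilon r}$ with $\epsilon\to0$. Since $k\ne k'$, integration by parts produces no terms at infinity.

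We now evaluate $R$. Any operator $O$ obeys $\langle H'O-OH\rangle=-\omega\langle O\rangle$, where $H$ and $H'$ are the initial and final Hamiltonians. Applying this to ${\bf r}$ and then to $\nabla$ gives
\begin{equation}
\mu\omega^2\langle{\bf r}\rangle=-\Big\langle\frac{\Delta}{r}\nabla+\kappa\frac{\hat{\bf r}}{r^2}+\mu\omega\Delta\,\hat{\bf r}\Big\rangle .
\label{comm}
\end{equation}
On radial functions $\nabla$ acts as $\partial_r-s/r$. The Coulomb ladder relations are
\begin{align}
\Big(\partial_r-\frac sr-\frac{\mu\kappa}{s}\Big)u_i&=\mp p\,F_{\ell'}(\eta,kr),\nonumber\\
\Big(\partial_r+\frac sr+\frac{\mu\kappa'}{s}\Big)u_f&=\pm p'F_{\ell}(\eta',k'r),
\label{ladder}
\end{align}
with $p=k\sqrt{1+\eta^2/n^2}$ and $p'=k'\sqrt{1+\eta'^2/n^2}$. Define
\begin{gather}
I_\ell=\int F_\ell(\eta,kr)F_\ell(\eta',k'r)\frac{dr}{r},\nonumber\\
X_j=\int u_iu_f\frac{dr}{r^j},\qquad D=p'I_\ell-pI_{\ell'}.
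\end{gather}

The three terms of Eq.~(\ref{comm}) are given by
\begin{align}
\int\frac{u_f}{r}\Big(\partial_r-\frac sr\Big)u_i\,dr&=\frac{\mu\kappa}{s}X_1\mp pI_{\ell'},\nonumber\\
X_2&=-\frac{\mu\Delta}{s}X_1\pm D,\nonumber\\
\mu\omega X_0&=-sX_2-\mu\Delta X_1=-nD .
\end{align}
The first line is Eq.~(\ref{ladder}). The second follows by integrating $r^{-1}\partial_r(u_iu_f)$ and using both ladder relations. The third follows by subtracting the two radial equations, since $\ell'(\ell'+1)-\ell(\ell+1)=2s$.

In Eq.~(\ref{comm}) the integral $X_1$ cancels, leaving $\mu\omega^2R=\pm kM_\pm/2$, where
\begin{equation}
M_\pm=\frac2k\Big[\Delta\,pI_{\ell'}+(s\Delta-\kappa)(p'I_\ell-pI_{\ell'})\Big].
\label{M}
\end{equation}
Using $|d\omega|=x\omega\,dL$, we obtain the spectrum per crossing,
\begin{equation}
\frac{dP}{dL}=\frac{8\alpha C}{3\pi}\;\frac{(\ell+1)M_+^2+\ell M_-^2}{2\ell+1}.
\label{spectrum}
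\end{equation}

It remains to find $I_\ell$. We write
\begin{align}
F_\ell(\eta,z)={}&\frac{2^\ell e^{-\pi\eta/2}|\Gamma(\ell+1+i\eta)|}{(2\ell+1)!}\,z^{\ell+1}e^{-iz}\nonumber\\
&\times{}_1F_1(\ell+1-i\eta;2\ell+2;2iz),
\end{align}
and use the standard integral~\cite{LL}
\begin{align}
&\int_0^\infty\! e^{-\lambda r}r^{c-1}{}_1F_1(a;c;yr)\,{}_1F_1(a';c;y'r)\,dr\nonumber\\
&=\frac{\Gamma(c)\,\lambda^{a+a'-c}}{(\lambda-y)^a(\lambda-y')^{a'}}\,
{}_2F_1\Big(a,a';c;\frac{yy'}{(\lambda-y)(\lambda-y')}\Big).
\end{align}
Here $\lambda=\epsilon+i(k+k')$, $y=2ik$ and $y'=2ik'$. With $\xi=e^{2L}-1$ the result is
\begin{align}
I_\ell={}&\frac{|\Gamma(\ell+1+i\eta)\Gamma(\ell+1+i\eta')|}{4\,(2\ell+1)!}\,e^{(\eta-\eta')\pi/2-i(\eta+\eta')L}\nonumber\\
&\times\xi^{\ell+1}{}_2F_1(\ell+1-i\eta,\ell+1-i\eta';2\ell+2;-\xi).
\label{hyper}
\end{align}
In Euler's integral for ${}_2F_1$, with variable $t$, we substitute $1+\xi t=e^{L+u}$. This gives the real form
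\begin{align}
I_\ell={}&\frac14\,e^{(\eta-\eta')\pi/2}\left|\frac{\Gamma(\ell+1+i\eta)}{\Gamma(\ell+1+i\eta')}\right|
\int_{-L}^{L}\!w^\ell\cos\theta\,du,\nonumber\\
w={}&\frac{\cosh L-\cosh u}{\sinh L},\quad
\theta=\eta u-\eta'\ln\frac{\sinh\frac{L+u}2}{\sinh\frac{L-u}2}.
\label{real}
\end{align}
Equations (\ref{M}), (\ref{spectrum}) and (\ref{real}) hold to all orders in $\alpha/v$.

At leading order in $\alpha/v$ we have $p=k$, $p'=k'$ and $2I_\ell=Q_\ell$, the Legendre function of the second kind with argument $\coth L$. In particular $Q_0=L$. The amplitudes become
\begin{align}
M_+&=\Delta\,xQ_\ell+(\ell\Delta-\kappa)(xQ_\ell-Q_{\ell+1}),\nonumber\\
M_-&=\Delta\,Q_{\ell-1}+(\ell\Delta+\kappa)(Q_{\ell-1}-xQ_\ell).
\label{born}
\end{align}
Apart from the exponential, every factor in $pI_{\ell'}$ and $p'I_\ell$ is even under $(\eta,\eta')\to(-\eta,-\eta')$. The first Coulomb correction therefore multiplies Eq.~(\ref{spectrum}) by $e^{\pi(\eta-\eta')}$.

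As a check, take $\Delta=0$ and $x\to1$. Then $|M_\pm|=|\kappa|/n$, and at large $\ell$ we recover classical soft radiation from a velocity kick $2\kappa/\ell$. When the color changes, however, $M_\pm\simeq\Delta L$ grows logarithmically. Let $x_c=\sqrt{1-\omega_c/K}$, and let $L_c\simeq\ln(4K/\omega_c)$ be the corresponding value of $L$. For a singlet in any fixed partial wave,
\begin{equation}
P\simeq\frac{8}{3\pi}\,\alpha^3L_c^3\qquad(1\ll L_c\ll v/\alpha),
\label{cube}
\end{equation}
and for an octet $P$ is one eighth of this.

The logarithm has a simple origin. The amplitudes for emission before and after the crossing would cancel for an undeflected pair. But between the two emission times the pair is an octet in one amplitude and a singlet in the other, and the Coulomb phases differ. The oscillation frequency plays no role, so its small size does not suppress the emission.

For the next section we need lower bounds that do not require $L_c$ to be large. Since $0\le w\le x$ in Eq.~(\ref{real}), we have $0\le Q_{\ell+1}\le xQ_\ell$. For both $1\to8$ and $8\to1$ we have $|\Delta|=3\alpha/2$, and the two terms in each line of Eq.~(\ref{born}) have the same sign. Dropping the second terms, and the transition $8\to8$, gives
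\begin{equation}
\frac{dP}{dL}\ge\frac{c_R\,\alpha^3}{\pi}\;\frac{(\ell+1)x^2Q_\ell^2+\ell\,Q_{\ell-1}^2}{2\ell+1},
\label{lower}
\end{equation}
where $c_1=8$ and $c_8=1$ for the initial color state $R=1,8$.

Let $E_{R\ell}=\int\omega\,dP$ be the mean energy carried off by hard gluons in one crossing. Since $\omega\,dL=2K\,dx$, Eq.~(\ref{lower}) implies
\begin{gather}
P_{11}\ge\frac{8\alpha^3L_c^3}{9\pi},\qquad E_{11}\ge\frac{16}{3\pi}\alpha^3G_0K,\nonumber\\
E_{10}\ge\frac{16}{\pi}\alpha^3G_2K,\qquad E_{80}\ge\frac2\pi\alpha^3G_2K,
\label{loss}
\end{gather}
where $G_j=\int_0^{x_c}x^jL^2dx$. Integration by parts gives
\begin{align}
G_0&=4B-(1-x_c)L_c^2,\nonumber\\
G_2&=\tfrac43\big[B+x_c-\tfrac12(1-x_c^2)L_c\big]-\tfrac13(1-x_c^3)L_c^2,\nonumber\\
B&=\tfrac{\pi^2}{12}-L_c\ln(1+e^{-L_c})+{\rm Li}_2(-e^{-L_c}).
\end{align}
Both functions increase with $K/\omega_c$, toward $G_0=\pi^2/3$ and $G_2=\pi^2/9+4/3$.

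For illustration take $m=1$~TeV and $\Lambda'=3$~GeV, so that $\sigma\simeq3.6\Lambda'^2$ and the lightest glueball weighs about 20~GeV~\cite{FLTV1}. We use $\alpha=0.12$, appropriate to scales near 100~GeV. For $v=1$, or $K=250$~GeV, and $\omega_c=25$~GeV we have $L_c=3.64$ and
\begin{equation}
P_{11}\ge0.023,\qquad E_{11}\ge1.5~{\rm GeV}.
\label{numbers}
\end{equation}
The first Coulomb correction reduces these by a little less than a factor of two. By contrast, Eq.~(\ref{photon}) gives $P_\gamma=1.5\times10^{-4}$ and $E_\gamma=2\times10^{-5}$~GeV. The gluon energy loss also exceeds the estimate of Ref.~\cite{HW}, a few times $10^{-3}\Lambda'$ per period, by about two orders of magnitude.

Many pairs at the LHC are relativistic, and the leading logarithm can be found for these too. Let each squirk have speed $\beta$, and let $v_{12}=2\beta/(1+\beta^2)$. Momentum transfers between $\omega$ and $k$ contribute $-2i(\kappa/v_{12})\ln(k/\omega)$ to the $S$ matrix of a low partial wave. In this range the soft gluon theorem applies and the deflection is negligible. For a gluon of momentum $k_g$, the emission amplitude is then
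\begin{equation}
g_s\Big(\frac{p_1\cdot\varepsilon}{p_1\cdot k_g}-\frac{p_2\cdot\varepsilon}{p_2\cdot k_g}\Big)\big[\tfrac12(T_1^a-T_2^a),S\big].
\end{equation}
Here we used the fact that the total color $T_1^a+T_2^a$ commutes with $S$.

The squared commutator is $C(2\Delta/v_{12})^2\ln^2(k/\omega)$. The squared current integrates to $(2\alpha/\pi)\,b\,d\omega/\omega$, with
\begin{equation}
b=\frac{1+\beta^2}{2\beta}\ln\frac{1+\beta}{1-\beta}-1\ \ge\ \frac43\beta^2 .
\end{equation}
We thus recover Eq.~(\ref{cube}), multiplied by $3b/v_{12}^2\ge1$. This is an independent check of the nonrelativistic result. The factor is 1.75 at $\beta=1/2$ and 3.3 at $\beta=3/4$, so at this accuracy relativistic pairs radiate more.

\section{Annihilation}

Let $A_{R\ell}$ be the probability of annihilating in one crossing. It is related to the partial wave cross-section by $\sigma_{R\ell}=\pi(2\ell+1)A_{R\ell}/k^2$. We neglect the W and Z masses. The cross-sections of Ref.~\cite{BCGHK} then give
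\begin{equation}
A_{11}=\frac{\alpha_W^2v^3}{16},\qquad A_{10}=\frac{\alpha_{\rm em}\alpha_W\,v}{24\cos^2\theta_W},
\label{singlet}
\end{equation}
for fermion pairs and for $W\gamma+WZ$, respectively.

Once gluons are radiated the octet must be included as well. It annihilates into a W and a hidden gluon, a channel that Ref.~\cite{BCGHK} identified for hybrids. At small $v$ only the seagull vertex $\sqrt2\,g\,g_sT^a$ contributes. For a normalized octet state, the squared amplitude summed over final states is $2g^2g_s^2$. Hence $\sigma v=\pi\alpha_m\alpha_W/m^2$, where $\alpha_m$ is the QCD$'$ coupling at the scale $m$, and
\begin{equation}
A_{80}=\tfrac14\,\alpha_m\alpha_W\,v .
\label{octet}
\end{equation}
The tree amplitude is even in the relative momentum, so there is no octet P wave term.

Higher partial waves do not matter. The tree amplitudes have their nearest poles at $\cos\theta=\pm1/\beta$, so $A_{R\ell}$ falls with $\ell$ as $(v/4)^{2\ell}$. The power series of $Q_\ell$ in $x$ has positive terms and gives $Q_\ell\ge x^{\ell+1}/(\ell+1)$. The energy loss therefore falls no faster than $x_c^{2\ell}$, up to powers of $\ell$, and $x_c$ is of order one.

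We do not know how $\ell$ and $R$ evolve between crossings, since this involves the dynamics of an excited string. But a pair that is able to annihilate must also radiate, and this is enough. We make one assumption about long distances: the pair is not reaccelerated by what it has emitted. If $\omega_j$ is the hard gluon energy at the $j$th crossing, or zero if there is none, we assume
\begin{equation}
K_{j+1}\le K_j-\omega_j .
\label{escape}
\end{equation}
This is the usual picture in which a hard gluon hadronizes and leaves. For small $v$ it travels a distance $1/\Lambda'$ while the pair is still nearly pointlike. Energy of order $\Lambda'$ that is lent to the gluon field and later returned is a power correction.

Let the pair start at $K_0$, and call an annihilation early if it occurs above a chosen energy $K_c>\omega_c$. Consider any set $X$ of annihilation channels. Suppose that a nonincreasing function $\rho$ satisfies
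\begin{equation}
A^X_{R\ell}(K)\le\rho(K)\,E_{R\ell}(K)
\label{rho}
\end{equation}
for all $R$ and $\ell$, and for $K_c\le K\le K_0$. We claim that \emph{for any evolution obeying Eq.~(\ref{escape}), the total probability of early annihilation into $X$ satisfies}
\begin{equation}
{\cal P}_X\le1-e^{-\Phi},\qquad
\Phi=K_c\,\rho(K_c)+\int_{K_c}^{K_0}\!\rho\,dK .
\label{bound}
\end{equation}

To prove this, extend $\rho$ below $K_c$ as a constant and set $\phi(K)=\int_0^K\rho$, with $\phi=0$ for $K<0$. Then $\phi(K_0)=\Phi$. Because $\rho$ is nonincreasing,
\begin{equation}
\phi(K)-\phi(K-\omega)\ge\omega\rho(K),\qquad 0\le\omega\le K.
\end{equation}
Let $Z_j=0$ if the pair has annihilated early into $X$ before crossing $j$, and let $Z_j=e^{-\phi(K_j)}$ otherwise. We freeze $Z_j$ if the pair falls below $K_c$, annihilates in another way, or makes no further crossing.

Condition on the history up to a crossing with labels $(K,R,\ell)$. Equation~(\ref{escape}) gives
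\begin{align}
\langle Z_{j+1}\rangle&\ge Z_j\Big[1-A^X_{R\ell}+\int(e^{\omega\rho}-1)\,dP\Big]\nonumber\\
&\ge Z_j\big[1-A^X_{R\ell}+\rho E_{R\ell}\big]\ \ge\ Z_j .
\end{align}
The mean of $Z_j$ therefore never falls below its initial value $e^{-\Phi}$. But $Z_j\le1$, and $Z_j$ vanishes after early annihilation into $X$. This proves Eq.~(\ref{bound}).

The argument does not require $K$, $R$ or $\ell$ to be measured. A crossing is invariant under time translations, rotations and color transformations. The inequality is thus diagonal in these labels, and holds for any incoming density matrix.

The dependence on Eq.~(\ref{escape}) is easy to track. If $\omega_j$ is replaced there by $f\omega_j$, with $0<f\le1$, the same proof gives $\Phi/f$ in place of $\Phi$. With no assumption at all, summing Eq.~(\ref{rho}) over crossings gives ${\cal P}_X\le\rho(K_c)\langle\sum_j\omega_j\rangle$.

We now apply the bound at leading order in $\alpha/v$. Let $v_0$ and $v_c$ correspond to $K_0$ and $K_c$, and evaluate $G_0$ and $G_2$ at $K_c$, where they are smallest. For fermion pairs, $A_{11}/E_{11}$ is bounded by a constant times $v^3/K$. This increases with $K$, so we take $\rho$ constant and equal to its value at $K_0$. The result is
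\begin{equation}
\Phi_f=\frac{3\pi}{256}\,\frac{\alpha_W^2\,v_0^3}{\alpha^3G_0}.
\label{Phif}
\end{equation}
For an S wave we may take $\rho\propto v/K$, which decreases. For the octet this gives
\begin{equation}
\Phi_8=\frac{\pi}{8}\,\frac{\alpha_m\alpha_W}{\alpha^3G_2}\,(2v_0-v_c).
\label{Phi8}
\end{equation}
For early $W\gamma+WZ$ the exponent is $\Phi_8A_{10}/8A_{80}$, which is less than $0.3\%$ of $\Phi_8$ for the couplings used below.

The remaining singlet channels are also of order $\alpha_W^2$. Pairs of gauge bosons and two light Higgs doublets add a quarter to $A_{11}$. Quartic couplings from $D$-terms would add at most $3\alpha_W^2v/16$ to $A_{10}$. In every case $A/E$ is more than ten times smaller than for the octet S wave. Since Eq.~(\ref{rho}) involves only the largest such ratio, $\Phi_8$ covers all channels together. \emph{The pair slows to $K_c$ with probability at least $e^{-\Phi_8}$.}

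\begin{table}
\begin{tabular}{lccc}
\hline\hline
$K_c/\omega_c$ & 4 & 10 & $\infty$\\
\hline
$G_0$ & 1.35 & 2.13 & 3.29\\
$G_2$ & 0.66 & 1.31 & 2.43\\
$\Phi_f$ & 0.017 & 0.011 & 0.007\\
$e^{-\Phi_8}$ & 0.29 & 0.53 & 0.71\\
$e^{-\Phi_8}$, first Coulomb correction & 0.51 & 0.71 & 0.83\\
\hline\hline
\end{tabular}
\caption{The upper bound $\Phi_f$ on early annihilation into fermions, and the lower bound $e^{-\Phi_8}$ on slowing to $K_c$. We take $m=1$~TeV, $K_0=250$~GeV, $K_c=100$~GeV, $\alpha=0.12$, $\alpha_m=0.08$ and $\alpha_W=0.033$.}
\label{tab}
\end{table}

Table~\ref{tab} evaluates these formulas. The first Coulomb correction multiplies $A$ by $e^{-\pi\eta}$, and hence the ratio of annihilation to emission by $e^{\pi(\eta'-2\eta)}$. For the octet this factor is at most $e^{-5\pi\alpha/3v_0}\simeq0.53$, which gives the last row. For the singlet it lies roughly between three and six over the range of the table, so $\Phi_f$ stays below about $0.1$.

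The expansion parameters are not very small in this example, and the entries should be read with that in mind. They are also worst cases. The octet bound, for instance, allows the pair to return as an S wave octet at every crossing.

\section{LHC Search}

These results have three consequences for the search.

First, the cascade cannot be described by photons alone. The pair remains a P wave singlet until its first inelastic process. The probability that this process is photon emission or annihilation, rather than an excitation of the gluon field, is at most $(P_\gamma+A_{11})/P_{11}$. For the parameters of Eq.~(\ref{numbers}) this is 1\% at leading order, and about 2\% with the Coulomb correction. Softer gluonic excitations can only lower it. This conclusion does not use Eq.~(\ref{escape}).

Second, we expect the resonance to be accompanied by glueballs in most events. Ref.~\cite{FLTV1} proposed a search for a diboson resonance together with a displaced glueball decay, taking the gluon from the production process. In the soft approximation that emission has probability $(8\alpha/3\pi)\,b\ln(K_0/\omega_c)$, which is below 0.1 in our example. De-excitation instead offers a chance of order a percent or more at every singlet crossing in a low partial wave. If a soft excitation leaves the pair in a hybrid, the octet emission in Eq.~(\ref{lower}) continues. The gluon-tagged rate may thus approach the inclusive rate, an increase of about an order of magnitude. This last step is an expectation and not a bound, because we have not determined which partial waves the hybrids populate.

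Third, the channel that can compete with de-excitation is not the fermion channel. It is a W recoiling against a jet of hidden glueballs, at a mass above threshold. By Eq.~(\ref{bound}), a nonrelativistic pair either slows to $K_c$ or annihilates into this final state, apart from the small singlet fractions bounded above. A search for a W with a displaced jet or missing energy therefore complements the search near the threshold mass.

Several questions remain open. We have not followed the cascade below $K_c$, where hard emission stops. We therefore do not determine the level from which the pair finally annihilates, or its W+photon branching fraction, which also depends on the doublet mass splitting~\cite{FLTV1}. For relativistic pairs we have the leading logarithm of the emission probability, but no numerical bound on early annihilation. A new mass reach would require a study of hadronization and of the detector, which we have not made.

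To conclude, hard hidden gluon emission from excited squirkonium is calculable, and in low partial waves it dominates photon emission. It turns the assumption that the pair slows down before annihilating into a quantitative bound that is independent of the angular momentum history. The emission formula does not involve spin or electroweak charge, so it applies equally to neutral squirkonium and to fermionic quirks.

\end{document}
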